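\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{property}{Property}
\newtheorem{claim}{Claim}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\F}{\mathbb F}
\newcommand{\ed}{\Delta_E}
\newcommand{\lcs}{\mathsf{LCS}}
\newcommand{\poly}{\mathsf{poly}}
\newcommand{\ent}{\mathsf H}
\newcommand{\eps}{\varepsilon}

\title{A Short Proof for Linear Insertion Deletion Codes\\ with High Noise or High Rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cheng, Jin, Li, Wei, and Zheng \cite{CJLWZ23} constructed efficiently decodable linear codes for adversarial insertions and deletions (insdel errors) in two extreme regimes. Their codes correct a $1-\eps$ fraction of errors over an alphabet of size $\poly(1/\eps)$, or have rate $1/2-\eps$ over the binary alphabet and correct an $\Omega(\eps^3/\log\frac1\eps)$ fraction of errors.

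We give a short proof of both results from one lemma about inner codes and one decoding algorithm. The lemma involves only two inner codewords at a time. The step that makes this sufficient at rate close to $1/2$ is to insert a few zero blocks and to examine, in an alignment of two words, the first nonzero block to end after them. We recover all the original parameters, and in the high noise regime the rate with efficient decoding improves from $\Omega(\eps^4)$ to $\Omega(\eps^2)$. The only coding results we quote are decoders for Hamming errors.
\end{abstract}

\section{Introduction}
Insertions and deletions are harder to correct than substitutions, because the receiver no longer knows the position from which a symbol came. A successful remedy is to attach index information to the symbols, as in the synchronization strings of Haeupler and Shahrasbi \cite{HS21}. This remedy is not directly available to a \emph{linear} code, since the zero codeword has no room for an index.

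Linearity indeed has a price. Abdel-Ghaffar, Ferreira, and Cheng \cite{AGFC07} showed that a linear code correcting one deletion has rate at most $1/2$. Cheng, Guruswami, Haeupler, and Li \cite{CGHL21} extended this to the \emph{half-Singleton bound}: correcting a $\delta$ fraction of errors limits the rate to $(1-\delta)/2+o(1)$. They also showed that random linear codes approach this bound over large constant size alphabets, and gave the first explicit asymptotically good linear insdel codes. Con, Shpilka, and Tamo \cite{CST22} improved the explicit constructions, reaching rates up to $1/8$ or error fractions up to $1/4$.

Cheng, Jin, Li, Wei, and Zheng \cite{CJLWZ23} then reached both ends of the possible range with explicit codes. Over an alphabet of size $\poly(1/\eps)$ they correct a $1-\eps$ fraction of errors, with rate $\Omega(\eps^2)$ if decoding may be inefficient and rate $\Omega(\eps^4)$ if it must be efficient. Over $\F_2$ they achieve rate $1/2-\eps$ and efficiently correct an $\Omega(\eps^3/\log\frac1\eps)$ fraction of errors.

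More recently, Gross, Con, and Yaakobi \cite{GCY25} obtained rate $1/2-\eps$ and error fraction $\Omega(\eps^2)$ over fields of size $\poly(1/\eps)$, and left a binary version of their construction open. Randomly punctured Reed-Solomon codes \cite{CGLZ25} and algebraic geometry codes \cite{VHT26} approach the half-Singleton bound, but these constructions are not explicit. We are not aware of another proof of the binary or the high noise result of \cite{CJLWZ23}.

\subsection{Our Results}
We give a short common proof of the following two theorems. In both, the code is constructed, encoded and decoded deterministically in polynomial time. As in \cite{CJLWZ23}, the polynomial may depend on $\eps$.

\begin{theorem}[High noise]\label{thm:noise}
For every constant $\eps\in(0,1)$ there is an explicit family of linear codes over a field of size $\poly(1/\eps)$ that has rate $\Omega(\eps^2)$ and is decodable in polynomial time from a $1-\eps$ fraction of insdel errors.
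\end{theorem}

\begin{theorem}[High rate]\label{thm:rate}
For every constant $\eps\in(0,1/2)$ there is an explicit family of binary linear codes that has rate at least $1/2-\eps$ and is decodable in polynomial time from an $\Omega(\eps^3/\log\frac1\eps)$ fraction of insdel errors.
\end{theorem}

Theorem~\ref{thm:noise} contains Theorems 1 and 2 of \cite{CJLWZ23}, and improves the rate in the second. Theorem~\ref{thm:rate} is their Theorem 3. We do not revisit the two complementary results of that paper, on random concatenated codes and on common subsequences in binary subspaces.

\subsection{Overview of the Techniques}
We keep the framework of \cite{CJLWZ23}: concatenate an outer code for Hamming errors with a different linear inner code, of logarithmic length, at each position. In \cite{CJLWZ23} the two regimes have separate inner code properties, separate derandomizations by small-bias spaces, and separate decoders.

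\paragraph{One decoder.}
In both regimes we first ignore the outer code and find the concatenation of inner codewords that is nearest to the received word. By the triangle inequality, it is close in edit distance to the transmitted word. So it suffices to show that two concatenations that are close in edit distance share many blocks. The received word plays no further role in that argument. For high noise it is a count over the at most $2n$ pairs of blocks that a matching visits, where $n$ is the outer length.

\paragraph{One inner property.}
The real difficulty is high rate. A block of one word usually lies opposite parts of two blocks of the other. A union bound over three messages of $k$ bits, against the $m$ equations of one block, needs $k/m<1/3$. To get past this, \cite{CJLWZ23} takes a union bound over long windows of blocks. It must then account for the zero blocks and shared blocks in a window, and show that enough windows are dense in ``unique'' blocks.

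We avoid windows in the union bound altogether. Put two zero blocks in front of every $O(1/\eps)$ outer symbols. In an alignment, look at the nonzero block, of either word, that is the \emph{first to end} after such a buffer begins. Opposite it there can only be zeros followed by part of \emph{one} block. Only two messages are involved, so $k/m$ can approach $1/2$. The inner property then says that this block is aligned with its own copy, and this synchronizes the whole group of blocks. The same property, without the zeros, handles high noise. It can fail in only polynomially many ways, each a system of linear equations, so conditional expectations construct the inner codes directly.

\paragraph{Borrowed ideas.}
Besides the framework, we take from \cite{CJLWZ23} the dynamic program and the use of the triangle inequality in their high noise decoder. They also distinguish alignments by whether some position is matched to itself. The independence argument in Lemma~\ref{lem:inner} is a variant of \cite[Claim 4.2]{CGHL21}. Conditional expectations are a standard tool, used for linear codes for example in \cite{PR11}. Zero buffers appear in \cite{SZ99,GW17,CST22}, and sparse zero padding is used in \cite{GCY25} to approach rate $1/2$ over large fields. Our decoder never searches for the buffers. What we add is the two-codeword Property~\ref{prop:inner} and the argument with the first block to end (Claim~\ref{clm:anchor}).

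\paragraph{Organization.}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:general} gives the inner codes and the decoder. Sections~\ref{sec:noise} and~\ref{sec:rate} prove Theorems~\ref{thm:noise} and~\ref{thm:rate}, and Section~\ref{sec:open} lists open problems.

\section{Preliminaries}\label{sec:prelim}
\textbf{Notation.} We write $a[p]$ for the $p$-th symbol of a string $a$, $a[p,p']$ for a substring, and $\circ$ for concatenation. The binary entropy function is $\ent$, and $\log$ has base $2$.

A \emph{matching} between strings $a$ and $b$ is a sequence of pairs $(p,p')$, strictly increasing in both coordinates, with $a[p]=b[p']$. The pairs are called \emph{matches}, and $\lcs(a,b)$ is the largest size of a matching. The edit distance $\ed(a,b)$ is the least number of insertions and deletions that turn $a$ into $b$. It is a metric, and
\[
\ed(a,b)=|a|+|b|-2\,\lcs(a,b).
\]
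A code of length $N$ is decodable from a $\delta$ fraction of insdel errors if each codeword $c$ can be recovered from every $y$ with $\ed(c,y)\le\delta N$.

We quote two facts about Hamming errors. The first is classical: a Reed-Solomon code of length $L$ and dimension $K$ is decodable from $\lfloor (L-K)/2\rfloor$ errors in polynomial time. The second concerns the folded Reed-Solomon codes of Guruswami and Rudra \cite{GR08}.

\begin{theorem}[{\cite[Theorem 7]{Gur11}}]\label{thm:frs}
Let $\omega$ generate $\F_Q^*$, and let $K<bn<Q$. The $b$-folded Reed-Solomon code maps each $f\in\F_Q[X]$ of degree less than $K$ to the word in $(\F_Q^b)^n$ whose $i$-th symbol is $(f(\omega^{(i-1)b}),\dots,f(\omega^{ib-1}))$. For $1\le s\le b$, one can list in time $Q^{O(s)}$ all codewords that agree with a given word in at least $\frac{n}{s+1}+\frac{K}{b-s+1}$ positions.
\end{theorem}

\section{General Construction of the Codes}\label{sec:general}
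We use $n$ linear maps $E_1,\dots,E_n:\F_q^k\to\F_q^m$ as inner codes. For $x=(x_1,\dots,x_n)\in(\F_q^k)^n$ let
\[
E(x)=E_1(x_1)\circ\cdots\circ E_n(x_n),
\]
a string of length $N=nm$. We call $E_i(x_i)$ its $i$-th \emph{block}, and call the block zero or nonzero according as $x_i$ is. The final code is the image under $E$ of an $\F_q$-linear outer code, so it is linear. We always have $q$ constant and $k,m=O(\log n)$.

\subsection{The Inner Codes}
\begin{property}[with parameter $\ell$]\label{prop:inner}
Let $i,j\in[n]$, let $u,v\in\F_q^k$ with $u\ne0$, and let $0\le r<m$. If $M$ is a matching of size at least $\ell$ between
\[
E_i(u)\qquad\text{and}\qquad 0^r\circ E_j(v)[1,m-r],
\]
then $(i,u)=(j,v)$ and $M$ contains a pair $(p,p+r)$. That is, $M$ matches some symbol of the block to itself.
\end{property}

\begin{lemma}\label{lem:inner}
Suppose $1\le\ell\le m$ and
\begin{equation}\label{eq:union}
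n^2\,m\,q^{2k}\binom m\ell^2<q^{\ell}.
\end{equation}
Then maps $E_1,\dots,E_n$ satisfying Property~\ref{prop:inner} can be computed deterministically in time $\poly(n,q^k,2^m)$.
\end{lemma}

\begin{proof}
Let $E_i(u)[p]=\langle u,g_{i,p}\rangle$, where the vectors $g_{i,p}\in\F_q^k$ for $i\in[n]$, $p\in[m]$ are independent and uniform. Put $g_{i,p}=0$ for $p\le0$.

A possible violation of the property consists of $i,j,u,v,r$ with $u\neq 0$, a set $P\subseteq[m]$ of size $\ell$, and a strictly increasing map $\sigma:P\to\{1-r,\dots,m-r\}$, such that $(i,u)\ne(j,v)$ or $\sigma$ has no fixed point. It occurs when
\begin{equation}\label{eq:system}
\langle u,g_{i,p}\rangle-\langle v,g_{j,\sigma(p)}\rangle=0\qquad\text{for all }p\in P.
\end{equation}
These $\ell$ linear forms in the coordinates of the $g$'s are independent. Indeed, suppose a combination with nonempty support $P_0\subseteq P$ vanishes. For each $p\in P_0$ the nonzero term $\langle u,g_{i,p}\rangle$ must cancel, which forces $i=j$ and $p\in\sigma(P_0)$. Thus $\sigma$ is an increasing bijection of $P_0$, so it fixes $P_0$ pointwise. The combination now has the form $\sum_{p\in P_0}c_p\langle u-v,g_{i,p}\rangle$, so $u=v$. This contradicts the definition of a possible violation.

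Hence each violation occurs with probability $q^{-\ell}$. The left side of \eqref{eq:union} bounds their number, so the expected number that occur is less than $1$. Now fix the coordinates of the $g$'s one at a time, each time to a value that does not increase the conditional expectation. We can compute this expectation by applying Gaussian elimination to each system \eqref{eq:system}. At the end no violation occurs.
\end{proof}

\subsection{Decoding to the Nearest Concatenation}
\begin{lemma}\label{lem:dp}
Let $X=X_1\times\cdots\times X_n$, where $\emptyset\ne X_i\subseteq\F_q^k$. Given $y$, one can compute in time $\poly(N,q^k,|y|)$ a word $x'\in X$ such that
\[
\ed(E(x),E(x'))\le2\,\ed(E(x),y)\qquad\text{for every }x\in X.
\]
\end{lemma}

\begin{proof}
By the triangle inequality, it suffices to find $x'\in X$ minimizing $\ed(E(x'),y)$. Let $f[i,b]$ be the least edit distance between $y[1,b]$ and a concatenation of the first $i$ blocks. Then $f[0,b]=b$ and
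\[
f[i,b]=\min_{0\le a\le b,\ u\in X_i}\big(f[i-1,a]+\ed(E_i(u),y[a+1,b])\big).
\]
Tracing back from $f[n,|y|]$ gives $x'$.
\end{proof}

\section{Construction for High Noise}\label{sec:noise}
\paragraph{The construction.}
Let $s=\lceil6/\eps\rceil$, let $q$ be the least power of $2$ that is at least $(es)^4$, and let $Q$ be the least power of $q$ above $2sn$. The outer code is the folded Reed-Solomon code with $b=2s$ and $K=2n$. It has rate $1/s$. A nonzero codeword has fewer than $K/b=n/s$ zero symbols, so distinct codewords agree in fewer than $n/s$ positions. By Theorem~\ref{thm:frs}, it is list decodable from agreement $3n/s$ in polynomial time.

Identify $\F_Q^{2s}$ with $\F_q^k$, where $k=2s\log_qQ=O(\log n)$. Take $\ell=10k$ and $m=s\ell$. Then $n\le q^k$, $m<q^k$ and $\binom m\ell^2\le(es)^{2\ell}\le q^{5k}$. So \eqref{eq:union} holds, and Lemma~\ref{lem:inner} supplies the inner codes. The concatenated code has rate $\frac1s\cdot\frac km=\frac1{10s^2}=\Omega(\eps^2)$.

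\begin{lemma}\label{lem:noise}
If $x$ is a nonzero outer codeword and $x'\in(\F_q^k)^n$ agrees with $x$ in exactly $a$ positions, then $\lcs(E(x),E(x'))<(a+3n/s)\,m$.
\end{lemma}

\begin{proof}
Fix a matching. Fewer than $a+n/s$ blocks $i$ of $E(x)$ have $x_i=0$ or $x_i=x'_i$, and each takes part in at most $m$ matches. Label every other match by the indices $(i,j)$ of its blocks in $E(x)$ and $E(x')$. Both indices are nondecreasing along the matching, so fewer than $2n$ labels occur. For each label we have $x_i\ne0$ and $(i,x_i)\ne(j,x'_j)$. By Property~\ref{prop:inner} with $r=0$, fewer than $\ell=m/s$ matches carry it. The total is less than $(a+n/s)m+2nm/s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:noise}]
Of two distinct outer codewords, one is nonzero. By Lemma~\ref{lem:noise}, their encodings have $\lcs$ less than $4N/s<\eps N$, and hence edit distance more than $2(1-\eps)N$. So at most one codeword lies within distance $(1-\eps)N$ of any string.

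Suppose $x$ is an outer codeword and $\ed(E(x),y)\le(1-\eps)N$. Lemma~\ref{lem:dp}, with all $X_i=\F_q^k$, gives $x'$ with $\lcs(E(x),E(x'))\ge\eps N\ge6N/s$. By Lemma~\ref{lem:noise}, either $x=0$ or $x'$ agrees with $x$ in more than $3n/s$ positions. We list decode $x'$, add $0$ to the list, and output the unique member whose encoding is within $(1-\eps)N$ of $y$.
\end{proof}

\begin{remark}
Folding is needed only for the improved rate. The same proof applies to an ordinary Reed-Solomon outer code, with $k=\log_qQ$. Outer rate $1/s$ gives rate $\Omega(\eps^2)$ without the efficient decoder. Outer rate $1/s^2$ gives rate $\Omega(\eps^3)$ with it, since the Guruswami--Sudan algorithm \cite{GS99} then list decodes from agreement above $n/s$. This already implies both high noise theorems of \cite{CJLWZ23}.
\end{remark}

\section{Construction with High Rate}\label{sec:rate}
\paragraph{The construction.}
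Let $q=2$, $t=\lceil3/\eps\rceil$ and $n=h(t+2)$, where $h$ is large. Divide the $n$ positions into $h$ \emph{groups} of $t+2$ consecutive positions. Call $x\in(\F_2^k)^n$ \emph{padded} if it is zero at the first two positions of every group.

Choose $\delta=\Theta(1/(t\log t))$ with $\delta<1/6$ and $\ent(3\delta)\le\frac1{3t}$. With $\lambda=\lceil\log n\rceil$, set
\[
m=4t\lambda,\qquad k=m/2-4\lambda,\qquad d=\lfloor\delta m\rfloor,\qquad \ell=m-3d.
\]
Both $\binom m\ell$ and $2^{3d}$ are at most $2^{\ent(3\delta)m}\le2^{4\lambda/3}$. Therefore
\[
n^2\,m\,2^{2k}\binom m\ell^22^{-\ell}\le 2^{2\lambda}\cdot m\cdot2^{-8\lambda}\cdot2^{4\lambda}=m\,2^{-2\lambda}<1
\]
for large $h$, and Lemma~\ref{lem:inner} supplies the inner codes.

The outer code consists of the padded words whose remaining $ht$ symbols form a Reed-Solomon codeword of dimension $h(t-1)$ over $\F_{2^k}$. Note that $ht\le2^k$. The concatenated code has rate
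\[
\frac{t-1}{t+2}\Big(\frac12-\frac1t\Big)\ge\frac12-\frac3t\ge\frac12-\eps .
\]

\begin{lemma}\label{lem:rate}
Two padded words $x,x'$ differ in at most $2\,\ed(E(x),E(x'))/(d+1)$ groups.
\end{lemma}

\begin{proof}
Write an optimal alignment as a table with two rows, $E(x)$ on top and $E(x')$ below. Each column is either a match of two equal symbols, or a \emph{gap}, which holds a symbol in just one row. There are $\ed(E(x),E(x'))$ gaps. The \emph{span} of a block or group of a row is the interval of columns from its first symbol to its last.

Fix a group of the top row on which $x$ is not identically zero, and suppose that its span $S$ has at most $d$ gaps.

\begin{claim}\label{clm:anchor}
$S$ contains a match of the form $(p,p)$.
\end{claim}

\begin{proof}[Proof of the claim]
Among the nonzero blocks of both rows whose spans lie inside $S$, let $B$ be one whose span ends first. Let $w$ be the string formed by the other row within the span of $B$. Then $|w|\le m+d$, and at least $m-d$ symbols of $B$ are matched into $w$. Let $B^*$ be the last block that contributes a symbol to $w$.

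We show that every other block $B'$ contributing to $w$ is zero. Its span ends before that of $B$, so by the choice of $B$ it is enough to check that its span starts inside $S$. If $B'$ is in the top row, this holds because $B'$ belongs to the group. Otherwise $B$ is in the top row, and comes after the two zero blocks of the group. Then at least $2m$ top symbols, and hence at least $2m-d>m$ bottom symbols, lie in $S$ to the left of the span of $B$. Since $B'$ has length $m$ and reaches the span of $B$, it starts inside $S$.

Thus $w$ is a suffix of $0\cdots0\circ B^*[1,m-r]$ for some $0\le r<m$. Keeping only the last $m$ symbols of $w$ loses at most $d$ matches. This leaves a matching of size at least $m-2d\ge\ell$ between $B$ and $0^r\circ B^*[1,m-r]$. By Property~\ref{prop:inner}, the blocks $B$ and $B^*$ have the same index, and one of these matches joins equal positions in them.
\end{proof}

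\begin{claim}\label{clm:agree}
$x$ and $x'$ agree on the group.
\end{claim}

\begin{proof}[Proof of the claim]
Each gap changes the offset between the rows by one. So by Claim~\ref{clm:anchor}, every match $(p,p')$ in $S$ has $|p-p'|\le d$. Take any block $i$ of the group in the top row. Apart from its first $d$ symbols, its last $d$ symbols, and at most $d$ unmatched ones, its symbols are matched into block $i$ of the bottom row. Hence $\lcs(E_i(x_i),E_i(x'_i))\ge m-3d=\ell$. Either $x_i=x'_i=0$, or Property~\ref{prop:inner} with $r=0$ gives $x_i=x'_i$.
\end{proof}

Both claims also hold with the rows exchanged. A group on which $x$ and $x'$ differ is nonzero in one of the rows, so its span in that row has at least $d+1$ gaps. The spans of the groups of one row are disjoint, so each gap is counted at most twice.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rate}]
Suppose $x$ is an outer codeword and $\ed(E(x),y)\le\rho N$, where
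\[
\rho=\frac{\delta}{8t(t+2)}=\Omega\Big(\frac{\eps^3}{\log(1/\eps)}\Big).
\]
Apply Lemma~\ref{lem:dp} with $X$ the set of padded words. It gives a padded $x'$ with
\[
\ed(E(x),E(x'))\le2\rho N=\frac{\delta mh}{4t}<\frac{(d+1)h}{4t}.
\]
By Lemma~\ref{lem:rate}, $x$ and $x'$ differ in fewer than $h/(2t)$ groups, and so in fewer than $h/2$ Reed-Solomon symbols. The Reed-Solomon code has redundancy $h$, so its decoder recovers $x$ from $x'$.
\end{proof}

\section{Conclusion and Open Problems}\label{sec:open}
Both extreme regimes for explicit linear insdel codes follow from a condition on pairs of inner codewords. The parameters are still short of those of random linear codes, which at rate $1/2-\eps$ correct an $\Omega(\eps/\log\frac1\eps)$ fraction of errors over $\F_2$ \cite{CGHL21}. Our proof loses one factor of $\eps$ in the outer code, and another by giving up a whole group after $d+1$ gaps. Can the second loss be avoided by an equally short argument? To our knowledge, it also remains open to approach the half-Singleton bound at all error fractions with explicit, efficiently decodable codes over a constant size alphabet.

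\end{document}
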